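# Phase Smoothing and Density Ripples in Expanding Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density ripples formed when an elongated condensate with a fluctuating phase is released, without linearizing in the phase and without neglecting interactions. The interactions smooth the initial phase by a diffusion in logarithmic time, at a rate set by the local density. Each radial shell then propagates freely. For smooth initial phases we derive this description from the 3D Gross-Pitaevskii equation, with an error bound that is uniform from the 1D regime to the Thomas-Fermi limit. We also obtain the complete first correction at fixed chemical potential and a closed expression for the thermal ripple spectrum. The standard Thomas-Fermi formula turns out to be incorrect at long times: the leading damping coefficient is $2\mu/3$ instead of $\mu/2$, and the damping is not a single power of time.

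## 1 Introduction

In a sufficiently elongated Bose-Einstein condensate, thermal excitations make the phase fluctuate along the axis while the density stays smooth [1]. After release these fluctuations become visible as density ripples [2,3], which are now a common probe of temperature and of nonequilibrium dynamics [4–7]. Such measurements require the relation between the phase in the trap and the density after time-of-flight.

Hellweg et al. [3] derived this relation in the Thomas-Fermi regime by linearizing in the fluctuations and averaging over the radial profile. For a phase component $\phi_k$ their result reads

$$\frac{\delta n_k}{n_1}=2\,(\omega_\rho t)^{-c^2k^2/\omega_\rho^2}\,\sin\frac{\hbar k^2t}{2m}\;\phi_k ,\tag{1}$$

where $n_1$ is the line density, $\omega_\rho$ the radial trap frequency and $c=\sqrt{\mu/2m}$ the speed of sound. Imambekov et al. [5] later treated phase fluctuations of arbitrary size, but for an expansion without interactions (see [7] for a corrected formula). Tozzo and Dalfovo [8] solved the linearized equations of an expanding cylinder numerically and introduced a radially local approximation to them. Interaction effects on the ripples have also been analysed for 2D gases [9]. When interactions and large phase fluctuations occur together, experiments have been compared with simulations of the 3D Gross-Pitaevskii equation (GPE), as in the study of the 1D to 3D crossover by Shah et al. [10]. We know of no analytic theory for this case.

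Here we give such a theory for the initial states used in [3,10], in which a phase $\phi_0(x)$ is imprinted on the equilibrium density. For a cylinder with radial profile $n_0(\rho)$ and coupling constant $g$, the line density after expansion is

$$\frac{n(x,t)}{n_1}\simeq\int d^2\rho\,\frac{n_0(\rho)}{n_1}\left|e^{i\hbar t\partial_x^2/2m}\exp\!\big[i\,e^{A(\rho)\partial_x^2}\phi_0\big]\right|^2,\qquad A(\rho)=\frac{g n_0(\rho)}{m\omega_\rho^2}\ln\omega_\rho t .\tag{2}$$

We prove that the error is at most of order $\sqrt{\kappa\ln(1/\kappa)}$, where $\kappa=\mu/\hbar\omega_\rho^2t$. The phase may have any fixed amplitude. The effect of the interactions is measured by $\kappa\ln\omega_\rho t$ and need not be small either.

Our derivation uses the exact radial scaling of the GPE [11] and divides out the ground state as in [12]. The early expansion is controlled by a modulated energy [13], in the way used for diffusive relaxation limits [14]. For the late expansion we use a projection functional similar to that of [15].

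Section 2 contains the derivation, the first correction to Eq. (2) and the thermal averages. Section 3 draws the consequences for experiments, and Section 4 examines the approximations used previously.

## 2 Theoretical description

### 2.1 Expanding condensates in the comoving frame

We set $\hbar=m=\omega_\rho=1$ and let $\nabla$ act on the two radial coordinates only. The trapped ground state is $\sqrt{n_1}f(\rho)$, with $\int f^2d^2\rho=1$ and

$$\left(-\tfrac12\nabla^2+\tfrac12\rho^2+U\right)f=\mu f,\qquad U=gn_1f^2,\qquad g>0 .\tag{3}$$

The function $f$ is smooth, positive, decreasing and rapidly decaying. The chemical potential includes the zero-point energy, so $\mu\ge1$.

At $t=0$ the state is $\psi=\sqrt{n_1}fe^{i\phi_0}$. It then evolves under the GPE without a trap. This problem has a global solution [16], which retains the smoothness and radial decay of the initial state.

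The cloud is detected at $t=\tau$. We define

$$s=t/\tau,\qquad y=x/\sqrt\tau,\qquad \epsilon=1/\tau,\qquad \kappa=\mu/\tau ,$$

and assume $\kappa\le1/2$. The phase $\phi_0$ is any smooth function of $y$ with period $L$. The letter $C$ denotes constants that depend only on $\phi_0$ and $L$, and not on $\mu$ or $\tau$.

With $b=\sqrt{1+t^2}$ and $\theta=\arctan t$, the substitution

$$\psi=\frac{\sqrt{n_1}}{b}\,e^{it\rho^2/2b^2-i\mu\theta}\,f(\rho/b)\,w(\rho/b,y,s)\tag{4}$$

transforms the GPE exactly into

$$i\dot w=-\tfrac12w_{yy}+a\,(D+U\delta)\,w,\qquad w(0)=e^{i\phi_0}.\tag{5}$$

Here the dot means $\partial_s$, and

$$\delta=|w|^2-1,\qquad D=-\frac1{2f^2}\nabla\cdot f^2\nabla,\qquad a=\dot\theta=\frac{\epsilon}{\epsilon^2+s^2}.$$

The expansion rate $\Lambda=\partial_s\ln b=as/\epsilon$ satisfies

$$\dot a=-2\Lambda a,\qquad s\Lambda\le1,\qquad a\mu/\Lambda=\kappa/s,\qquad a\mu s^2\le\kappa .\tag{6}$$

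We write $\overline X=\int Xf^2d^2\rho$ for the radial average, $\langle X\rangle_y$ for the average over one axial period, and $\langle X\rangle$ for both together. We also put $\|X\|^2=\langle|X|^2\rangle$. Then $n/n_1=\overline{|w|^2}$ and $\|w\|=1$.

Equation (5) is Hamiltonian, and its energy changes only through $a$:

$$E=\tfrac12\|w_y\|^2+P,\qquad P=\tfrac a2\left\langle|\nabla w|^2+U\delta^2\right\rangle,\qquad \dot E=-2\Lambda P .\tag{7}$$

In particular, $E\le E(0)\le C$.

### 2.2 Properties of the radial profile

Uniformity in $\mu$ rests on the bounds

$$U\le\mu,\qquad|\nabla U|\le14\sqrt\mu .\tag{8}$$

The first follows from Eq. (3) at $\rho=0$, where $\nabla^2f\le0$.

For the second, put $W=-f'/f\ge0$. Equation (3) gives

$$\big[\rho e^{-\rho^2/2}(f'+\rho f)\big]'=2\rho e^{-\rho^2/2}(1+U-\mu)f .$$

The bracket vanishes at zero and at infinity, and the right side can change sign only from positive to negative. The bracket is therefore nonnegative, which means $W\le\rho$. Equation (3) can also be written as

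$$W'=W^2-W/\rho+2\mu-\rho^2-2U .\tag{9}$$

Let $Z=-U'=2UW$ take its maximum at $\rho_0>0$, and put $W_0=W(\rho_0)$. At this point $W'=2W_0^2$ and $W''\le8W_0^3$. Inserting these into Eq. (9) and its derivative gives

$$2\mu-\rho_0^2-2U(\rho_0)\ge W_0^2,\qquad Z(\rho_0)\le2\rho_0+2W_0^3 .$$

Since $U$ decreases, the first inequality implies $W'\ge W^2+W_0^2-1-(\rho^2-\rho_0^2)$ for $\rho\ge\rho_0$.

Suppose that $W_0^2\ge1+2\rho_0/W_0+1/W_0^2$. Then $W'\ge W^2$ on $[\rho_0,\rho_0+1/W_0]$, so $W$ diverges in this interval, contradicting $f>0$. Hence $W_0^3<W_0+2\rho_0+1/W_0$. Considering $W_0\ge1$ and $W_0<1$ separately, we get $W_0^3\le3\rho_0+1$. Since $\rho_0\le\sqrt{2\mu}$, it follows that $Z\le8\rho_0+2\le14\sqrt\mu$.

### 2.3 Description of the smoothed phase

A qualitative argument shows what to expect. Radial motion in the comoving frame is governed by $\theta$, which saturates at $\pi/2$. The radial shells therefore decouple soon after release.

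While the ripples are small, the phase $\phi$ of a shell builds up a density modulation $\delta\simeq-s\phi_{yy}$. This modulation acts back on the phase through $\dot\phi\simeq-aU\delta$, so that

$$\frac{\partial\phi}{\partial\ln b}=\epsilon\,U(\rho)\,\phi_{yy}.\tag{10}$$

This is a diffusion equation in logarithmic time. Almost all of $\ln b$ accumulates at $s\ll1$, whereas large ripples form only at $s\sim1$. The two processes thus occur one after the other, which suggests the approximation

$$w_a(s)=V(s)\,e^{i\phi_A},\qquad\phi_A=e^{A\partial_y^2}\phi_0,\qquad A=\epsilon U\ln\tau,\qquad V(s)=e^{is\partial_y^2/2}.\tag{11}$$

The next two subsections prove that $w_a$ gives the correct line density. We divide the expansion at $s=\kappa$.

### 2.4 Analytic results for the early expansion

For $0\le s\le\kappa$ we have $b\le\tau$. We define the comparison fields

$$\phi=e^{\epsilon U\ln b\,\partial_y^2}\phi_0,\qquad v=\phi_y,\qquad\eta=-sv_y .$$

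They satisfy exactly

$$\dot v=-aU\eta_y,\qquad\dot\eta+v_y=\mathcal R\equiv-s\epsilon\Lambda Uv_{yyy}.\tag{12}$$

Diffusion does not increase the maximum norm, so $v$ and its $y$-derivatives are bounded by constants $C$. The operator $\xi\partial_y^2e^{\xi\partial_y^2}$ is also bounded in this norm, uniformly in $\xi\ge0$. With Eq. (8) this gives

$$|\nabla v|+|\nabla v_y|\le C\sqrt\mu\,\epsilon\ln\tau,\qquad|\nabla(U\eta)|\le Cs\sqrt\mu .\tag{13}$$

Since $\int_0^1\sqrt a\,ds=\sqrt\epsilon\,\operatorname{arsinh}\tau$ and $\epsilon\le\kappa$, we also have

$$\sqrt\mu\,\epsilon\ln\tau\int_0^1\sqrt a\,ds\le C\sqrt\kappa\,\epsilon\ln^2\tau\le C\kappa .\tag{14}$$

The distance between the exact solution and the comparison fields is measured by

$$\mathcal H=\tfrac12\|w_y-ivw\|^2+\tfrac a2\left\langle|\nabla w|^2+U(\delta-\eta)^2\right\rangle,\qquad\mathcal H(0)=0 .\tag{15}$$

In terms of the currents $j=\operatorname{Im}w^*w_y$ and $\mathbf J=\operatorname{Im}w^*\nabla w$,

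$$\mathcal H=E-\langle vj\rangle+\tfrac12\langle v^2|w|^2\rangle-\langle aU\eta\delta\rangle+\tfrac12\langle aU\eta^2\rangle .$$

For a real test function $\chi$, Eq. (5) and integration by parts give the balances of particle number and axial momentum:

$$\partial_s\langle\chi|w|^2\rangle=\left\langle\dot\chi|w|^2+\chi_yj+a\nabla\chi\cdot\mathbf J\right\rangle,\tag{16}$$

$$\begin{aligned}\partial_s\langle vj\rangle={}&\left\langle\dot vj+v_y|w_y|^2-\tfrac14v_{yyy}|w|^2+aUv_y\left(\delta+\tfrac12\delta^2\right)\right\rangle\\&+a\operatorname{Re}\left\langle w_y\nabla v\cdot\nabla w^*+\tfrac12w^*\nabla v_y\cdot\nabla w\right\rangle .\end{aligned}\tag{17}$$

We differentiate $\mathcal H$ using Eqs. (7) and (17), and Eq. (16) with $\chi=v^2/2$ and $\chi=aU\eta$. By Eq. (12), the terms $-\langle(\dot v+aU\eta_y)j\rangle$ vanish, and $\langle v\dot v\rangle=\langle aUv_y\eta\rangle$. What remains is

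$$\dot{\mathcal H}=-\Lambda a\left\langle|\nabla w|^2+U(\delta-\eta)^2\right\rangle-a\langle U\mathcal R(\delta-\eta)\rangle-a^2\langle\nabla(U\eta)\cdot\mathbf J\rangle+\mathcal N+\mathcal T,\tag{18}$$

where

$$\mathcal N=\left\langle vv_yj-v_y|w_y|^2+\tfrac14v_{yyy}|w|^2-\tfrac12aUv_y\delta^2-aUv\eta_y\delta\right\rangle,$$

$$\mathcal T=a\langle v\nabla v\cdot\mathbf J\rangle-a\operatorname{Re}\left\langle w_y\nabla v\cdot\nabla w^*+\tfrac12w^*\nabla v_y\cdot\nabla w\right\rangle .$$

The energy bound and $a\mu s^2\le\kappa$ give $|\mathcal N|\le C$. The energy bound and Eq. (13) give $|\mathcal T|\le C\sqrt{a\mu}\,\epsilon\ln\tau$. Using Eq. (14) for $\mathcal T$, each of these terms contributes at most $C\kappa$ on the interval $[0,\kappa]$.

The second and third terms of Eq. (18) are absorbed into the first by $XY\le X^2+Y^2/4$. The remainders are

$$\frac{a\langle U\mathcal R^2\rangle}{4\Lambda}\le\kappa^2\langle\epsilon\Lambda Uv_{yyy}^2\rangle=-\frac{\kappa^2}2\,\partial_s\|v_{yy}\|^2,\qquad\frac{a^3\max|\nabla(U\eta)|^2}{4\Lambda}\le C\kappa\,a^2s .$$

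The equality uses the diffusion equation for $v$. The first remainder integrates to at most $C\kappa^2$. The second integrates to at most $C\kappa$, because $\int_0^\infty a^2s\,ds=1/2$. Altogether,

$$\mathcal H(\kappa)\le C\kappa .\tag{19}$$

### 2.5 Analytic results for the late expansion

For $s>\kappa$ the ripples become large and the wavefunction can vanish, so a velocity field is no longer a suitable variable. Instead we project, in each shell, onto $w_a$:

$$\Pi w=\alpha w_a,\qquad\alpha(\rho,s)=\langle w_a^*w\rangle_y,\qquad w^\perp=(1-\Pi)w .$$

This is an orthogonal projection because $\langle|w_a|^2\rangle_y=1$. With $h=1-\frac12\partial_y^2$ and $B=\Pi h\Pi-\Pi h-h\Pi$, we define

$$\mathcal G=\|w^\perp\|^2+\tfrac12\|w^\perp_y\|^2+P=1+E+\langle w^*Bw\rangle .\tag{20}$$

We first bound $\mathcal G$ at $s=\kappa$. Put $\alpha_0=\langle e^{-i\phi}w\rangle_y$, so that $\|\alpha_0\|\le1$. By Eq. (19) and the Poincaré inequality in $y$, the function $w-\alpha_0e^{i\phi}$ and its $y$-derivative have norms at most $C\sqrt\kappa$.

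The diffusion times in $\phi$ and $\phi_A$ differ by at most $\kappa\ln(1/\kappa)$, and $V(\kappa)$ changes a smooth function by $O(\kappa)$. The same bound therefore holds for $w-\alpha_0w_a$. It also holds for $w^\perp=(1-\Pi)(w-\alpha_0w_a)$, because $w_a$ is smooth. Finally, $P\le2\mathcal H+\langle aU\eta^2\rangle\le C\kappa$. Hence $\mathcal G(\kappa)\le C\kappa$.

Next we bound the growth of $\mathcal G$. Since $B(s)=V(s)B(0)V(-s)$, the axial kinetic energy drops out of the derivative:

$$\dot{\mathcal G}=-2\Lambda P+ia\left\langle w^*[D+U\delta,B]\,w\right\rangle .$$

In each shell $B$ is an integral operator in $y$, with a kernel built from $w_a$ and $hw_a$. This kernel is bounded by $C$, and its radial gradient is bounded by $C|\nabla A|\le C\sqrt\mu$.

In the commutator with $D$, one integration by parts leaves only terms containing $\nabla B$. Thus

$$a\left|\langle w^*[D,B]w\rangle\right|\le Ca\sqrt\mu\,\|\nabla w\|\le C\sqrt{a\mu P}.$$

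In the other commutator we use $|w(y)w(y')|\le1+\frac12[\delta(y)+\delta(y')]$, which gives

$$a\left|\langle w^*[U\delta,B]w\rangle\right|\le Ca\left\langle U|\delta|+U\delta^2\right\rangle\le C\big(\sqrt{a\mu P}+P\big).$$

Absorbing $\sqrt{a\mu P}$ into $-2\Lambda P$ and using Eq. (6), we find $\dot{\mathcal G}\le C\mathcal G+C\kappa/s$. Gronwall's inequality then yields

$$\mathcal G(1)\le C\kappa\ln(1/\kappa).\tag{21}$$

It remains to pass to the density at $s=1$. Let $N(\rho)=\langle|w|^2\rangle_y$ be the relative population of a shell. Then

$$\overline{|w|^2}-\overline{|w_a|^2}=\overline{|w|^2-|\alpha w_a|^2}+\overline{(|\alpha|^2-N)|w_a|^2}+\overline{(N-1)|w_a|^2}.$$

The axial means of the moduli of the first two terms are at most $2\|w^\perp\|$ and $\|w^\perp\|^2$.

For the third term, fix a point $y_0$ and apply Eq. (16) to $\chi(\rho)=|w_a(\rho,y_0,1)|^2$. Initially $N=1$. Moreover, $|\nabla\chi|\le C\sqrt\mu\,\epsilon\ln\tau$ and $a\langle|\mathbf J|\rangle\le C\sqrt a$. By Eq. (14) the third term is at most $C\kappa$.

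This establishes the main result. For all $\mu$ and $\tau$ with $\kappa\le1/2$,

$$\boxed{\ \left\langle\,\Big|\frac n{n_1}-\overline{\big|V(1)e^{i\phi_A}\big|^2}\Big|\,\right\rangle_y\le C\sqrt{\kappa\ln(1/\kappa)}\ }\tag{22}$$

with $C$ depending only on $\phi_0$ and $L$. This is the precise meaning of Eq. (2).

### 2.6 First correction in the 1D to 3D crossover

At moderate times the terms of order $\kappa$ without a logarithm also matter. We now compute them, again for any amplitude of the phase. In the remainder estimates of this subsection, $\mu$ is fixed, $\tau\to\infty$, and constants may depend on $\mu$.

Let $w_0=V(s)e^{i\phi_0}$ and $\delta_0=|w_0|^2-1=-s\phi_0''+O(s^2)$. The difference $r=w-w_0$ obeys

$$i\dot r=-\tfrac12r_{yy}+a\left[Dr+U(2|w_0|^2-1)r+Uw_0^2r^*+U\delta_0w_0+Q\right],\tag{23}$$

where $Q=U(2w_0|r|^2+w_0^*r^2+|r|^2r)$.

For $l=1,3$, let $\|r\|_l$ be the ordinary $L^2$ norm of $(1-\partial_y^2)^{l/2}(\rho^2-\nabla^2)fr$. On $fr$ the operator $D$ acts as $\frac12(\rho^2-\nabla^2)-\mu+U$. The evolution generated by the oscillator and by $\partial_y^2$ conserves these norms, and multiplication by $U$ or $w_0$ is bounded. The Sobolev product inequality gives $\|Q\|_l\le C(\|r\|_l^2+\|r\|_l^3)$.

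Since $\int a\,ds\le\pi/2$, Gronwall's inequality gives

$$\|r\|_3\le C\int_0^sa(s')\,s'\,ds'=C\epsilon\ln b$$

as long as $\|r\|_3\le1$. For large $\tau$ this covers all $s\le1$.

To find the leading part of $r$, we replace $w_0$ by $e^{i\phi_0}$ and $\delta_0$ by $-s\phi_0''$ in Eq. (23), and omit $r_{yy}$ and $Q$. The solution is then $-\epsilon\phi_0''e^{i\phi_0}r_1(\rho,\theta)$, where

$$i\partial_\theta r_1=Dr_1+2U\operatorname{Re}r_1+U\tan\theta,\qquad r_1(0)=0 .\tag{24}$$

The same Gronwall argument gives $r_1=O(\ln b)$. In the norm $\|\cdot\|_1$ the omitted terms are bounded by $C(\|r\|_3+as\|r\|_3+as^2+a\|r\|_3^2)$. They therefore change $r$ by $O(\epsilon s\ln\tau+\epsilon^2\ln^2\tau)$.

We now average Eq. (23) radially, which removes $Dr$, and integrate it with the propagator $V(1-s)$. In the terms linear in $r$ we insert the leading part, and replace $w_0$ by $e^{i\phi_0}$ and $V(1-s)$ by $V(1)$. Each step costs $O(\epsilon^2\ln^2\tau)$, because $\int_0^1as\,ds=O(\epsilon\ln\tau)$. Dropping $Q$ and extending the $\theta$ integral to $\pi/2$ cost no more. Uniformly in $y$ we obtain

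$$\begin{aligned}\frac n{n_1}&=|w_0(1)+\overline r|^2+O(\epsilon^2\ln^2\tau),\\ \overline r&=-i\,\overline U\int_0^1a\,V(1-s)[\delta_0w_0]\,ds+i\epsilon\gamma\,V(1)[\phi_0''e^{i\phi_0}]+O(\epsilon^2\ln^2\tau),\end{aligned}\tag{25}$$

with $\gamma=2\int_0^{\pi/2}\overline{U\operatorname{Re}r_1}\,d\theta$.

The constant $\gamma$ is determined by the radial modes of the trapped gas. With $M=D+2U$ and $\zeta=\operatorname{Im}r_1$, Eq. (24) gives

$$\partial_\theta^2\zeta+MD\zeta=-\frac U{\cos^2\theta},\qquad2\,\overline{U\operatorname{Re}r_1}=-\partial_\theta\overline\zeta-\overline U\tan\theta .$$

Let $e_\nu$ be the orthonormal eigenfunctions of $M^{1/2}DM^{1/2}$. Its eigenvalues $\Omega_\nu^2$ are the squared radial Bogoliubov frequencies. Since $U=\frac12M1$, mode $\nu$ enters $\overline\zeta$ with the weight $p_\nu=\frac12\big|\overline{e_\nu M^{1/2}1}\big|^2$. Solving the driven oscillator equations and integrating over $\theta$ gives

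$$\gamma=-\sum_\nu p_\nu\int_0^{\pi/2}(1-\cos\Omega_\nu\vartheta)\cot\vartheta\,d\vartheta,\qquad\sum_\nu p_\nu=\overline U,\qquad\sum_\nu p_\nu\Omega_\nu^2=\overline{|\nabla U|^2}.\tag{26}$$

The zero mode is proportional to $M^{-1/2}1$. Differentiating Eq. (3) with respect to $\mu$ gives $M\,\partial_\mu\ln(\sqrt{n_1}f)=1$. Hence

$$p_0=\frac1{2\,\overline{M^{-1}1}}=n_1\frac{\partial\mu}{\partial n_1}=c^2 .$$

The sum rules in Eq. (26) then show that $\overline U>c^2$ at every interaction strength.

In the Thomas-Fermi approximation, $U=\mu-\rho^2/2$ and $MD=-\nabla\cdot U\nabla$. The two parts $\mu/2$ and $U-\mu/2$ of $U$ are eigenfunctions, with $\Omega=0$ and $\Omega=2$. Their weights are $\mu/2$ and $\mu/6$, so

$$c^2=\mu/2,\qquad\overline U=2\mu/3,\qquad\gamma=-\mu/6 .\tag{27}$$

Equations (22) and (25) can be combined into the single formula $n/n_1\simeq\overline{|w_a(1)+w_1|^2}$, where

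$$w_1=i\epsilon\gamma\,Y-i\epsilon U\int_0^1\frac{ds}{s^2}\Big\{V(1-s)\big[(|w_a|^2-1)w_a\big]+sY\Big\},\qquad Y=V(1)[\phi_A''e^{i\phi_A}] .\tag{28}$$

The expression in braces is $O(s^2)$. Equations (8) and (26) bound $|\gamma|/\mu$ by an absolute constant. Thus $w_1=O(\kappa)$ uniformly in $\mu$, and the bound (22) remains valid for the combined formula.

At fixed $\mu$, expanding in $A$ and using $\int_0^1as\,ds=\epsilon\ln\tau+O(\epsilon^3)$ reproduces Eq. (25). The combined formula therefore also has the error $O(\tau^{-2}\ln^2\tau)$ at every fixed $\mu$.

### 2.7 Averages

We now take $\phi_0=\sum_{0<|k|\le K}\phi_ke^{iky}$ to be a real Gaussian field with the thermal variances

$$\mathbb E|\phi_k|^2=\frac2{\lambda Lk^2}.$$

Here $\lambda$ is the coherence length $\lambda_T=2\hbar^2n_1/mk_BT$ in units of $\sqrt{\hbar t/m}$.

The Fourier coefficients $n_q/n_1$ are bounded by one, and Eq. (22) holds for every realization. By dominated convergence, all their moments are given by Eq. (11) as $\kappa\to0$ at fixed $K$, $L$ and $\lambda$.

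As for free expansion [5], the averages follow from the identity

$$\left\langle e^{-iqy}|V(1)e^{i\phi}|^2\right\rangle_y=\left\langle e^{-iqy}e^{i\phi(y-q/2)-i\phi(y+q/2)}\right\rangle_y ,$$

which is verified by expanding $e^{i\phi}$ in plane waves. Consider these phase differences in two shells with diffusion times $A$ and $A'$, at axial distance $X$. Their covariance is $\Gamma_{A+A'}(X)$, where

$$\Gamma_A(X)=\sum_{0<|k|\le K}\frac{8\sin^2(kq/2)}{\lambda Lk^2}\,e^{-Ak^2+ikX}.$$

For $q\neq0$, the Gaussian average gives the spectrum $S(q)=L\,\mathbb E|n_q/n_1|^2$ as

$$S(q)=\iint d^2\rho\,d^2\rho'\,f^2(\rho)f^2(\rho')\;e^{-[\Gamma_{2A}(0)+\Gamma_{2A'}(0)]/2}\int_{-L/2}^{L/2}dX\cos qX\left[e^{\Gamma_{A+A'}(X)}-1\right].\tag{29}$$

In this expression we may let $K,L\to\infty$, with the result

$$\Gamma_A(X)=\frac{G_A(X+q)+G_A(X-q)-2G_A(X)}\lambda,\qquad G_A(X)=X\operatorname{erf}\frac X{2\sqrt A}+2\sqrt{\frac A\pi}\,e^{-X^2/4A}.\tag{30}$$

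Equations (29) and (30) contain all orders in the temperature and in the interaction parameter

$$\beta=\kappa\ln\tau .$$

If $\tau\to\infty$ at fixed $\beta>0$, then $\kappa\to0$ and $\mu\to\infty$. The radial profile converges to the Thomas-Fermi parabola [17]. In this limit $A=\beta u$, and each radial average becomes $\int_0^12u\,du$.

For $\beta=0$ we have $\Gamma_0(X)=2\max(|q|-|X|,0)/\lambda$, and Eq. (29) reduces to the free-expansion spectrum $S_0$ of [5,7].

## 3 Consequences for experiments

### 3.1 Response to a weak phase modulation

Take the limit at fixed $\beta$ and then let the amplitude of the phase become small. With $z=k^2/2$, Eq. (22) gives

$$\frac{\delta n_k}{n_1\phi_k}=2F(\beta k^2)\sin z,\qquad F(\xi)=\int_0^12ue^{-\xi u}du=\frac{2[1-(1+\xi)e^{-\xi}]}{\xi^2}.\tag{31}$$

Equation (1) has $e^{-\xi/2}$ in place of $F(\xi)$. The correct function starts as $1-2\xi/3$. At large $\xi$ it falls only as $2/\xi^2$, because ripples survive in the dilute outer shells. Equation (1) thus fails by a finite amount in the Thomas-Fermi, long-wavelength limit for which it was derived.

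At fixed $\mu$, linearizing Eq. (25) leaves the integral $\int_0^1a\sin(zs)\sin(z-zs)\,ds$. Evaluating it to order $\epsilon$ gives

$$\frac{\delta n_k}{n_1\phi_k}=2\sin z-2\epsilon k^2\Big\{\big[\overline U(\ln\tau+1-\operatorname{Cin}2z)+\gamma\big]\sin z-\overline U\operatorname{Si}(2z)\cos z\Big\}+O(\epsilon^2\ln^2\tau).\tag{32}$$

Here $\operatorname{Si}$ is the sine integral and $\operatorname{Cin}x=\int_0^x(1-\cos x')\,dx'/x'$.

The last term in braces has no counterpart in Eq. (1). It moves the $p$-th zero of the response by

$$\delta k/k=-\epsilon\,\overline U\operatorname{Si}(2\pi p).$$

For the first zero in the Thomas-Fermi regime this is about $-0.95\kappa$. A displacement of the spectrum in the same direction was observed in [10].

The parameters of Fig. 2 in [3] correspond to $\tau\approx80$, $\kappa\approx0.1$ and $\beta\approx0.4$ at the trap centre. At the first maximum, $z=\pi/2$, the square bracket in Eq. (32) is then $2.32\mu$. Its logarithmic term alone is $2.92\mu$, and Eq. (1) gives $2.19\mu$.

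At these times the missing constant and the incorrect logarithmic coefficient in Eq. (1) nearly compensate. This is consistent with the agreement reported in [3,4]. It also shows that the correction (28) should be retained in quantitative work.

### 3.2 Thermometry

To first order in the temperature, integrating the spectrum over $dq/2\pi$ gives the relative variance of the line density at fixed $\beta$:

$$\frac{\sigma^2}{n_1^2}=\frac4{\sqrt\pi\,\lambda}\int_0^1\!\!\int_0^14uu'\left[\operatorname{Re}\sqrt{\beta(u+u')+i}-\sqrt{\beta(u+u')}\right]du\,du' .\tag{33}$$

Setting $u+u'=1$ gives the form of the thermometry relation of [3]. For large $\beta$, the ratio of the two expressions tends to

$$\int_0^1\!\!\int_0^1\frac{4uu'\,du\,du'}{(u+u')^{3/2}}=\frac{16}5\left(3\sqrt2-4\right)\approx0.78 .$$

In this limit the earlier relation underestimates the temperature by 22%.

Beyond first order in the temperature, interactions can also increase the ripples. For small $\beta$, the function $\Gamma_A$ of Eq. (30) differs from $\Gamma_0$ by $O(A)$ in $L^1$. The $X$ integral in Eq. (29) therefore changes only by $O(\beta)$. In contrast, $\Gamma_{2A}(0)$ decreases by $(4/\lambda)\sqrt{2A/\pi}$, up to exponentially small terms. At fixed $q$ and $\lambda$,

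$$\frac{S(q)}{S_0(q)}=1+\frac{16}{5\lambda}\sqrt{\frac{2\beta}\pi}+O(\beta).\tag{34}$$

The smoothing first removes the short-wavelength phase noise that blurs the longer ripples. Neither the linearized theory nor the theory of free expansion contains this effect.

### 3.3 Range of validity

The results are derived within the GPE for an axially uniform cloud with an imprinted phase. They do not include the axial trap, initial density fluctuations or the thermal cloud. We have not evaluated the constant in Eq. (22).

For thermal phases the cutoff $K$ is removed after the limit $\kappa\to0$. We have not proved that these limits can be exchanged, so modes with wavelengths comparable to the initial radius lie outside the error bound. Equations (30), (33) and (34) refer to this order of limits.

## 4 Discussion of alternative methods

### 4.1 Radial averaging

An effective 1D equation with the coefficient $c^2/b^2$, as used in [3], assumes that a density modulation has the radial shape of a phonon. The ripples, however, are fed by an axial flow, so they are created in proportion to $n_0(\rho)$. They grow mostly after radial motion has frozen, and they cannot relax to the phonon shape.

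The restoring force is then governed by $\overline U$, the sum of all the weights in Eq. (26), and not by the single weight $c^2$. Replacing $c^2$ by $\overline U$ repairs the coefficient of the leading logarithm. No single coefficient reproduces Eq. (31), since $F$ is not an exponential.

Treating the shells separately, as Tozzo and Dalfovo did for small perturbations [8], is the appropriate starting point. Equation (22) justifies this picture for the line density at long wavelengths and extends it to large amplitudes.

### 4.2 Free expansion

The condition given in [5] for neglecting interactions during time-of-flight amounts to $\kappa\ll1$. Equation (31) shows that this is not sufficient, since a finite correction remains when $\kappa\to0$ at fixed $\beta$.

On the other hand, $\|w_a-w_0\|\le C\beta$. Equation (22) therefore proves that free expansion is correct as $\beta\to0$. The criterion acquires a logarithm and reads

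$$\frac{\mu}{\hbar\omega_\rho}\,\frac{\ln\omega_\rho t}{\omega_\rho t}\ll1 .$$

## 5 Conclusion

We have obtained an explicit relation between the initial phase of an elongated condensate and its density after interacting expansion. It holds for phases of any fixed amplitude, with an error bound that is uniform across the 1D to 3D crossover. At fixed chemical potential its first correction reduces the error to order $\tau^{-2}\ln^2\tau$.

The relation contains the known free-expansion spectrum as a limit and corrects the long-time damping of the linearized Thomas-Fermi theory. It also yields a thermal spectrum in which interactions and large phase fluctuations are both retained. Extending the error bound to the full thermal state, including its short-wavelength and density fluctuations, remains open.

## References

1. D. S. Petrov, G. V. Shlyapnikov, J. T. M. Walraven, Phys. Rev. Lett. **87**, 050404 (2001).
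2. S. Dettmer et al., Phys. Rev. Lett. **87**, 160406 (2001).
3. D. Hellweg et al., Appl. Phys. B **73**, 781 (2001); arXiv:cond-mat/0201270.
4. H. Kreutzmann et al., arXiv:cond-mat/0210348.
5. A. Imambekov et al., Phys. Rev. A **80**, 033604 (2009).
6. S. Manz et al., Phys. Rev. A **81**, 031610 (2010).
7. M. Schemmer, A. Johnson, I. Bouchoule, Phys. Rev. A **98**, 043604 (2018).
8. C. Tozzo, F. Dalfovo, arXiv:cond-mat/0401359.
9. I. E. Mazets, Phys. Rev. A **86**, 055603 (2012); S. W. Seo, J. Choi, Y. Shin, arXiv:1402.3862.
10. R. Shah, T. J. Barrett, A. Colcelli, F. Oručević, A. Trombettoni, P. Krüger, arXiv:2201.08754.
11. Yu. Kagan, E. L. Surkov, G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin, R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); L. P. Pitaevskii, A. Rosch, Phys. Rev. A **55**, R853 (1997).
12. L. Lassoued, P. Mironescu, J. Anal. Math. **77**, 1 (1999).
13. Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin, P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).
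14. C. Lattanzio, A. E. Tzavaras, arXiv:1601.05966.
15. P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
16. N. Tzvetkov, N. Visciglia, Rev. Mat. Iberoam. **32**, 1163 (2016).
17. R. Ignat, V. Millot, J. Funct. Anal. **233**, 260 (2006).
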